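\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\parts}{par}

\title[Generalized Foulkes differences]{The Schur positivity of generalized Foulkes differences in a near-linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

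\begin{document}
\raggedbottom

\begin{abstract}
For positive integers with $ad=bc$, we prove that $h_b[h_c]-h_a[h_d]$ is Schur positive whenever $b\ge\max\{(1+\eps)a,C\}$ and $c\ge Ca(\log 2a)^4$, where $C$ depends only on $\eps>0$. This establishes the generalized Foulkes conjecture of Vessenes, in every number of variables and with no divisibility assumption, for a set of quadruples of density one. The main step is a lower bound for plethysm coefficients, obtained from polynomials that isolate one point of a symmetric group orbit over a finite field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{plethysm} $h_b[h_c]$ of complete homogeneous symmetric functions is the character of the $\GL(V)$-module $\Sym^b(\Sym^cV)$. Foulkes \cite{Fou} conjectured that $h_b[h_a]-h_a[h_b]$ is \emph{Schur positive} when $a\le b$. This is known for $a\le5$ (see \cite{CIM} and its references) and for $a=6$ \cite{OA1}. Brion \cite{Bri} proved it for $b$ sufficiently large in terms of $a$, and OpenAI \cite{OA2} recently proved it for $b\ge a(a-1)$. Vessenes studied the following extension, in which $c=a$ is the case of Foulkes.

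\begin{conjecture}[{\cite{Ves}}]\label{conj:main}
Let $a,b,c,d$ be positive integers with $ad=bc$ and $a\le\min\{b,c\}$. Then $h_b[h_c]-h_a[h_d]$ is Schur positive.
\end{conjecture}

At the alphabet $1+q$, this difference becomes $\qbinom{b+c}{b}_q-\qbinom{a+d}{a}_q$. Bergeron's question on the nonnegativity of this polynomial and Zanello's conjecture on its unimodality \cite{Zan} both come from Conjecture~\ref{conj:main} in this way. Dai, Qiu, Wang and Zhang \cite{DQWZ} proved Bergeron's analogue of the question for Lucas binomial coefficients. As they point out, their result does not transfer to the Gaussian polynomials.

Vessenes \cite{Ves} proved Conjecture~\ref{conj:main} for $a=2$. When $a$ divides $c$, there is a natural map between the two modules, studied by Abdesselam and Chipalkatti \cite{AC}. Raicu, Sam, Weyman and Yang \cite{RSWY} showed that it has maximal rank for $\dim V=2$. This settles the two-variable case when $a$ divides $b$ or $c$; see also Gangl, Guti\'errez and Szwej \cite{GGS}.

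We prove Conjecture~\ref{conj:main} itself in a wide range, with no condition on divisibility or on the number of variables. Throughout, $0<\eps\le1$.

\begin{theorem}\label{thm:main}
There is a constant $C=C(\eps)$ with the following property. If $a,b,c,d$ are positive integers with $ad=bc$,
\[
b\ge\max\{(1+\eps)a,\,C\}\qquad\text{and}\qquad c\ge Ca(\log 2a)^4,
\]
then $h_b[h_c]-h_a[h_d]$ is Schur positive. Equivalently, for every finite-dimensional complex vector space $V$, the $\GL(V)$-module $\Sym^a(\Sym^dV)$ embeds in $\Sym^b(\Sym^cV)$.
\end{theorem}

No order between $b$ and $c$ is assumed. The hypotheses differ from the conjectured ones, $b\ge a$ and $c\ge a$, by a factor $1+\eps$ and a polylogarithmic factor once $a$ is large. In particular, they hold for almost all quadruples.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] Conjecture~\ref{conj:main} holds for all but a proportion $O(\log\log X/\log X)$ of the quadruples with $ad=bc\le X$ and $a\le\min\{b,c\}$.
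\item[(b)] There is a constant $C'=C'(\eps)$ such that Conjecture~\ref{conj:main} holds whenever $\min\{b,c\}\ge\max\{(1+\eps)a,C'\}$ and $\max\{b,c\}\ge C'a^2(\log2a)^8$.
\end{enumerate}
\end{corollary}

Our results do not cover the case $c=a$, so Foulkes' conjecture and the full Conjecture~\ref{conj:main} are not settled here. The constants are effective, but we have not computed them.

We compare the two plethysms one Schur coefficient at a time. The \emph{depth} of a partition $\lambda$ is $k(\lambda):=|\lambda|-\lambda_1$. Let $m_{b,c}(\lambda)$ be the coefficient of $s_{(bc-k(\lambda),\lambda_2,\lambda_3,\ldots)}$ in $h_b[h_c]$, taken to be zero if the index is not a partition. This number does not depend on $\lambda_1$, and for $|\lambda|=bc$ it is the coefficient of $s_\lambda$. Every constituent of $h_a[h_d]$ has at most $a$ parts. The first comparison concerns small depth.

\begin{theorem}\label{thm:small}
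Let $a<n$, let $p:=\lceil\log_2(16n)\rceil$, and let $c\ge50pn$. If $\lambda$ has at most $a$ parts and $6p\,k(\lambda)\le(n-a)c$, then $m_{a,d}(\lambda)\le m_{n,c}(\lambda)$ for every $d$.
\end{theorem}

For large depth, let $D_n(\nu):=s_\nu(1^n)$, and let $\parts_a(m)$ be the number of partitions of $m$ with at most $a$ parts. For $\lambda$ with at most $a$ parts, put
\[
\lambda^*:=(\lambda_3,\lambda_4,\ldots),\qquad B(\lambda):=\parts_a(\lambda_2)\,D_a(\lambda^*)\ge1.
\]
Lemma~\ref{lem:upper} shows that $m_{a,d}(\lambda)\le B(\lambda)$ for every $d$.

\begin{theorem}\label{thm:large}
There is a constant $C_0=C_0(\eps)$ with the following property. Let $n\ge\max\{(1+\eps)a,C_0\}$, and let $\lambda\vdash nc$ have at most $a$ parts and depth $k\ge C_0n^2(\log n)^2$. Then
\[
m_{n,c}(\lambda)\ge B(\lambda)\Bigl(\frac{k}{n^2}\prod_{i\ge3}\Bigl(1+\frac{\lambda_i}{n}\Bigr)\Bigr)^{\eps n/5}.
\]
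In particular, every such $s_\lambda$ occurs in $h_n[h_c]$.
\end{theorem}

For fixed $n$, plethysm coefficients behave asymptotically like Kostka numbers divided by $n!$; see Kahle and Micha{\l}ek \cite{KM}. The proof of Theorem~\ref{thm:large} rests on a one-sided form of this principle that is uniform in $n$ and allows equal or short rows. B\"urgisser, Ikenmeyer and Panova \cite{BIP} proved positivity of plethysm coefficients for shapes with a long first row by cutting a diagram into simpler ones and multiplying highest weight vectors. We use the same device in Section~\ref{sec:main}, where we also have to count the products.

Section~\ref{sec:prelim} fixes two models for highest weight vectors and proves the bound $B(\lambda)$. Section~\ref{sec:small} derives Theorem~\ref{thm:small} from a matching between leading terms. Section~\ref{sec:large} constructs separating polynomials over finite fields and deduces Theorem~\ref{thm:large}. Section~\ref{sec:main} combines the two to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

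\section{Preliminaries}\label{sec:prelim}

Subsection~\ref{sec:hwv} describes highest weight vectors as polynomials in the coefficients of a form, and Subsection~\ref{sec:polar} records two injectivity statements. Subsection~\ref{sec:brackets} describes highest weight vectors by determinants. General references are \cite{FH,Mac}.

The theorems are trivial or vacuous for $a=1$, so we assume $a\ge2$. For modules $M$ and $M'$, we write $M\le M'$ if $M$ embeds in $M'$. The number of parts of a partition $\nu$ is $\ell(\nu)$. The sum $\nu+\nu'$ is taken row by row, so its columns are those of $\nu$ together with those of $\nu'$. The union $\nu\cup\nu'$ has the parts of $\nu$ together with those of $\nu'$.

\subsection{Highest weight vectors}\label{sec:hwv}

Let $V$ have basis $x_1,\ldots,x_a$, and let $W$ be the span of $x_2,\ldots,x_a$. The space $\Sym^cV$ has the basis $y_\alpha:=x_1^{c-|\alpha|}x_2^{\alpha_2}\cdots x_a^{\alpha_a}$ with $|\alpha|\le c$. For $2\le r\le a$, the raising operator $x_1\partial/\partial x_r$ acts on $\Sym(\Sym^cV)$ as the derivation
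\[
E_r\,y_\alpha=\alpha_r\,y_{\alpha-e_r},
\]
where $e_r$ is a unit vector. This formula does not involve $c$, so we regard all the rings $\Sym(\Sym^cV)$ as subrings of one polynomial ring $\C[y]$ in all the $y_\alpha$.

The variables with $|\alpha|=j$ span a $\GL(W)$-module $Y_j\cong\Sym^jW$. For $w\in W$, let $y_j(w)\in Y_j$ correspond to $w^j$. If $w_r$ is the coefficient of $x_r$ in $w$, then
\begin{equation}\label{eq:E}
E_r\,y_j(w)=j\,w_r\,y_{j-1}(w).
\end{equation}
For a partition $\nu$ with $m_j$ parts equal to $j$, define $H_\nu:=\bigotimes_{j\ge1}\Sym^{m_j}Y_j\subseteq\C[y]$.

Let $I(b,c)\subseteq\Sym^b(\Sym^cV)$ be the common kernel of the $E_r$. The highest weight vectors for $\GL(W)$ in $I(b,c)$ are exactly the highest weight vectors for $\GL(V)$ in $\Sym^b(\Sym^cV)$. Hence $m_{b,c}(\lambda)$ is the multiplicity of the Schur module $S_{(\lambda_2,\lambda_3,\ldots)}W$ in $I(b,c)$. Multiplication by $y_0$ embeds $I(n,c)$ in $I(n+1,c)$, and therefore
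\begin{equation}\label{eq:mono}
m_{n,c}(\lambda)\le m_{b,c}(\lambda)\qquad(n\le b).
\end{equation}

\begin{lemma}\label{lem:upper}
If $\lambda$ has at most $a$ parts, then $m_{a,d}(\lambda)\le B(\lambda)$ for every $d$.
\end{lemma}

\begin{proof}
Let $W'$ be the span of $x_3,\ldots,x_a$. Write $\Sym^dV=\bigoplus_ix_2^iU_i$ with $U_i:=\Sym^{d-i}(\C x_1\oplus W')$. As a $\GL(W')$-module, $U_i$ embeds in $\Sym W'$.

The part of $\Sym^a(\Sym^dV)$ of degree $\lambda_2$ in $x_2$ is a quotient of $\bigoplus_\nu U_{\nu_1}\otimes\cdots\otimes U_{\nu_a}$, where $\nu$ runs over the partitions of $\lambda_2$ with at most $a$ parts. Each summand embeds in $\Sym(W'\otimes\C^a)$, which contains $S_{\lambda^*}W'$ exactly $D_a(\lambda^*)$ times by the Cauchy formula. The vectors counted by $m_{a,d}(\lambda)$ lie in this part and are highest weight vectors of weight $\lambda^*$ for $\GL(W')$.
\end{proof}

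\subsection{Polarization}\label{sec:polar}

The argument below is the one used by Ikenmeyer \cite{Ike} to prove McKay's propagation theorem \cite{McK}.

\begin{lemma}\label{lem:polar}
Let $m\ge1$. The following $\GL(W)$-maps are injective.
\begin{enumerate}
\item[(a)] For $j\ge t+m$, the map
\[
\Sym^tW\otimes\Sym^m(\Sym^jW)\to\Sym^{t+m}W\otimes\Sym^m(\Sym^{j-1}W)
\]
given by $f\otimes\prod_s(w_s^j)\mapsto fw_1\cdots w_m\otimes\prod_s(w_s^{j-1})$, where $w_1,\ldots,w_m\in W$.
\item[(b)] For $i\ge m$, the map
\[
\Sym^m(\Sym^{i+j}W)\to\Sym^m(\Sym^iW)\otimes\Sym^m(\Sym^jW)
\]
given by $\prod_s(w_s^{i+j})\mapsto\prod_s(w_s^i)\otimes\prod_s(w_s^j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f\otimes w^j\mapsto fw\otimes w^{j-1}$ on $\Sym^{t'}W\otimes\Sym^jW$ is, up to a scalar, the lowering operator of $\mathfrak{sl}_2$ on a space of weight $j-t'$ in $\Sym(W\otimes\C^2)$. It is therefore injective for $j>t'$. Apply it once to each of the last $m$ factors of $\Sym^tW\otimes(\Sym^jW)^{\otimes m}$. The result is an injective map that commutes with permutations of these factors, and (a) follows.

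For (b), split the second factor further into $j$ copies of $\Sym^mW$. The composite map is a $j$-fold iterate of (a) with $t=0$, so it is injective.
\end{proof}

\subsection{Brackets}\label{sec:brackets}

Let $n\ge a$, and let $u=(u_1,\ldots,u_n)$ be a tuple of vector variables, each with $a$ coordinates. For a list $S$ of $\eta\le a$ distinct indices, the \emph{bracket} $[S]$ is the determinant formed by the first $\eta$ coordinates of the $u_i$ with $i\in S$.

For a partition $\nu$ with at most $a$ parts, let $A_\nu$ be the span of the products having one bracket of size $\eta$ for each column of $\nu$ of height $\eta$. This is the space of highest weight vectors of weight $\nu$ in $\Sym(V\otimes\C^n)$. It is isomorphic to $S_\nu(\C^n)$, so Weyl's formula gives
\begin{equation}\label{eq:weyl}
\dim A_\nu=D_n(\nu)=\prod_{1\le i<j\le n}\Bigl(1+\frac{\nu_i-\nu_j}{j-i}\Bigr).
\end{equation}
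When $n$ divides $|\nu|$, let $A_\nu^0$ be the subspace of polynomials of degree $|\nu|/n$ in every $u_i$. Kostka numbers increase as the weight goes down in dominance order, so this is a largest weight space. Hence
\begin{equation}\label{eq:zero-weight}
\dim A^0_\nu\ge D_n(\nu)\Big/\binom{|\nu|+n-1}{n-1}.
\end{equation}
For $\sigma\in\Sn$, put $u\sigma:=(u_{\sigma(1)},\ldots,u_{\sigma(n)})$ and $(\sigma f)(u):=f(u\sigma)$. For $\lambda\vdash nc$ we then have $m_{n,c}(\lambda)=\dim(A^0_\lambda)^{\Sn}$.

\section{Partitions of small depth}\label{sec:small}

The modules $I(a,d)$ and $I(n,c)$ are both compared with $I(a,c)$. Subsection~\ref{sec:leading} expresses the two excesses through leading terms. Subsection~\ref{sec:small-proof} embeds the first excess in the second, using Hall's marriage theorem.

\subsection{Leading terms}\label{sec:leading}

Fix $c$, and let $\bar I_e$ be the image of $I(e,c)$ in $\C[y]/(y_0)=\bigoplus_\sigma H_\sigma$. Since $E_ry_0=0$, the kernel of $I(e,c)\to\bar I_e$ is $y_0I(e-1,c)$.

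Order partitions lexicographically. For a partition $\sigma$ with $e$ parts, consider the elements of $\bar I_e$ with no component in any $H_{\sigma'}$ with $\sigma'>\sigma$. Let $G_\sigma\subseteq H_\sigma$ be the space of their $H_\sigma$-components. Complete reducibility gives
\begin{equation}\label{eq:graded}
I(n,c)\cong\bigoplus_{\ell(\sigma)\le n}G_\sigma
\end{equation}
as $\GL(W)$-modules. The order is compatible with unions, so $G_\sigma G_{\sigma'}\subseteq G_{\sigma\cup\sigma'}$.

\begin{lemma}\label{lem:proto}
For $w\in W$ and $3\le i\le c-2$, we have $y_1(w)^2\in G_{(1,1)}$ and $y_i(w)y_1(w)^2\in G_{(i,1,1)}$.
\end{lemma}

\begin{proof}
We use classical semi-invariants of binary forms. By \eqref{eq:E}, the element $y_1(w)^2-y_0y_2(w)$ lies in $I(2,c)$, which gives the first claim.

For the second, expand $(2t_1-t_2-t_3)^{i+2}$ and replace each monomial $t_1^{j_1}t_2^{j_2}t_3^{j_3}$ by $y_{j_1}(w)y_{j_2}(w)y_{j_3}(w)$. By \eqref{eq:E}, the operator $E_r$ corresponds to $w_r(\partial_{t_1}+\partial_{t_2}+\partial_{t_3})$, so the result lies in $I(3,c)$. Modulo $y_0$, its largest possible component is indexed by $(i,1,1)$. That component is
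\[
(i+2)(i+1)\bigl(2^i-4(-1)^i\bigr)\,y_i(w)y_1(w)^2,
\]
and the coefficient is nonzero for $i\ge3$.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $\mathcal P$ be the set of pairs of partitions $(\sigma,\nu)$ such that $\ell(\sigma)<a$, $\nu$ is nonempty, and all parts of $\nu$ exceed $c$. Then, for every $d$,
\[
I(a,d)\le I(a,c)\oplus\bigoplus_{(\sigma,\nu)\in\mathcal P}G_\sigma\otimes H_\nu.
\]
\end{lemma}

\begin{proof}
Grade $\C[y]$ by giving $y_\alpha$ degree $|\alpha|$ if $|\alpha|>c$, and degree $0$ otherwise. Write $E_r=E_r'+E_r''$, where $E'_r$ differentiates only the variables of degree $0$. Then $E_r'$ preserves the degree and $E_r''$ lowers it. The top component of an element of $I(a,d)$ is therefore killed by every $E_r'$.

It follows that $I(a,d)\le\bigoplus_\nu I(a-\ell(\nu),c)\otimes H_\nu$, where $\ell(\nu)\le a$ and all parts of $\nu$ exceed $c$. Now apply \eqref{eq:graded} to the terms with $\nu$ nonempty.
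\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:small-proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $k:=k(\lambda)$, and let $\mathcal P_k$ consist of the pairs in $\mathcal P$ with $|\sigma|+|\nu|=k$. By \eqref{eq:graded} and Lemma~\ref{lem:excess}, it is enough to find an injective assignment $(\sigma,\nu)\mapsto\tau$ on $\mathcal P_k$ such that
\begin{equation}\label{eq:match}
a<\ell(\tau)\le n\qquad\text{and}\qquad G_\sigma\otimes H_\nu\le G_\tau.
\end{equation}

\emph{A random choice of $\tau$.} We keep the parts of $\sigma$ and replace each part $j$ of $\nu$ by $p_j:=p\lceil j/c\rceil$ \emph{pieces} and $o_j$ parts equal to $1$, with total $j$. Equal parts of $\nu$ are treated identically.

Start with $o_j:=2p_j$. Since $p_j\le2pj/c$, the resulting length is at most $a+6pk/c\le n$. If it does not exceed $a$, increase $o_{\nu_1}$ in steps of $2$ until it does. The length is then at most $a+2k/c\le n$. In either case $a<\ell(\tau)\le n$, and every $o_j$ is even with $2p_j\le o_j\le n$.

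We choose the pieces for the distinct parts $j$ in decreasing order. Put $j':=j-o_j$, $t_0:=0$, $t_{p_j}:=j'$, and
\[
t_i:=\lfloor ij'/p_j\rfloor+\xi_i,\qquad 0\le\xi_i<19n\qquad(0<i<p_j),
\]
with integers $\xi_i$. The pieces are the differences $t_i-t_{i-1}$. Each is within $19n$ of $j'/p_j$, and $c/(2p)-n\le j'/p_j\le c/p$. As $c\ge50pn$ and $p\ge5$, all pieces lie between $5n$ and $c-2$.

We require the pieces attached to the distinct parts of $\nu$ to differ from one another and from the parts of $\sigma$. Choose the $\xi_i$ one at a time. Each choice determines one new piece, or two if $i=p_j-1$, so at most $2n+1$ values are forbidden. We pick $\xi_i$ uniformly from the remaining values, of which there are at least $16n$.

\emph{Every outcome satisfies \eqref{eq:match}.} If $i_1,\ldots,i_{p_j}$ are the pieces of $j$, then
\[
y_j(w)\longmapsto y_1(w)^{o_j}\,y_{i_1}(w)\cdots y_{i_{p_j}}(w)
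\]
defines a linear $\GL(W)$-map on $Y_j$. Extend these maps multiplicatively to $H_\nu$ and multiply by $H_\sigma$. This gives a map $\phi\colon H_\sigma\otimes H_\nu\to H_\tau$. By Lemma~\ref{lem:proto}, it sends $G_\sigma\otimes H_\nu$ into $G_\tau$.

To see that $\phi$ is injective, consider a factor $\Sym^mY_j$ of $H_\nu$. Apply Lemma~\ref{lem:polar}(a) $o_j$ times to it and to the symmetric power of $Y_1$ coming from $H_\sigma$. Then cut it into its pieces by Lemma~\ref{lem:polar}(b). The hypotheses hold because the degree in $Y_1$ and the multiplicity $m$ never exceed $n$, while all pieces exceed $n$. Doing this for every factor gives an injective map. Since the pieces are distinct and are not parts of $\sigma$, its target is $H_\tau$ and the map is $\phi$.

\emph{The matching.} Suppose that $\nu$ has $g$ distinct parts, and let $r$ be the sum of the $p_j$ over these parts. Then $r\ge pg$, so $(16n)^g\le2^r$. Each outcome therefore has probability at most
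\[
(16n)^{-(r-g)}\le(8n)^{-r}.
\]
Now fix $\tau$ and $r$. A pair $(\sigma,\nu)$, together with an outcome that produces $\tau$, is determined by the ordered list of its $r$ pieces, the division of this list into consecutive groups, and $o_{\nu_1}$. Indeed, these data give the distinct parts of $\nu$, and the multiplicities can be read from $\tau$. The pieces are parts of $\tau$, so there are at most $n^r\cdot2^r\cdot n$ possibilities. Hence
\[
\sum_{(\sigma,\nu)\in\mathcal P_k}\Pr\bigl[(\sigma,\nu)\text{ produces }\tau\bigr]\le n\sum_{r\ge p}4^{-r}\le n2^{-p}<1.
\]
Consequently, any $s$ pairs can together produce at least $s$ different partitions $\tau$. Hall's theorem gives the required assignment.
\end{proof}

\section{Partitions of large depth}\label{sec:large}

Subsection~\ref{sec:sep} reduces a lower bound for $\Sn$-invariants to the existence of one polynomial. Subsections~\ref{sec:short} and~\ref{sec:tall} construct it from short columns and from tall columns, respectively. Subsection~\ref{sec:large-proof} then proves Theorem~\ref{thm:large} using Weyl's formula.

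In this section $n\ge(1+\eps)a$, so that $n-a\ge\eps n/2$, and $n$ is sufficiently large in terms of $\eps$.

\subsection{Separating polynomials}\label{sec:sep}

Let $\delta$ be a partition with at most $a$ parts and with size divisible by $n$. Call $\delta$ \emph{separating} if there are a polynomial $f\in A^0_\delta$ with integer coefficients, a field $\F$, and a point $z\in(\F^a)^n$ such that
\[
f(z)\ne0,\qquad f(z\sigma)=0\quad\text{for all }\sigma\in\Sn\setminus\{1\}.
\]
The field may have positive characteristic.

\begin{lemma}\label{lem:trace}
Let $\lambda=\nu+\delta\vdash nc$, where $\nu$ is a partition with at most $a$ parts and $\delta$ is separating. Then $m_{n,c}(\lambda)\ge\dim A^0_\nu/n!$.
\end{lemma}

\begin{proof}
At the point $z$, the matrix $(\sigma\tau f)_{\sigma,\tau\in\Sn}$ is $f(z)$ times a permutation matrix. Its determinant is thus a nonzero polynomial with integer coefficients. Hence the linear map
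\[
g\longmapsto\Bigl(\sum_{\sigma\in\Sn}(\sigma\tau f)(\sigma g)\Bigr)_{\tau\in\Sn}
\]
is injective on $A^0_\nu$. Each of its $n!$ components takes values in $(A^0_\lambda)^{\Sn}$.
\end{proof}

\subsection{Short columns}\label{sec:short}

A \emph{bundle} is a set of $2n$ columns of a common height $\eta$ with $2\le\eta\le a$.

\begin{lemma}\label{lem:short}
A partition made up of at least $1600\,n\log n$ bundles is separating.
\end{lemma}

\begin{proof}
Take a prime $q$ with $100n<q<200n$. We first find distinct $t_1,\ldots,t_n\in\F_q$ such that every $\gamma\ne1$ in $\PGL_2(\F_q)$ maps at most $n/2$ of them into $\{t_1,\ldots,t_n\}$.

Put each element of $\F_q$ into a set $T$ independently with probability $1/50$. Then $|T|\ge n$ with probability tending to $1$. For fixed $\gamma$, count the $t\in T$ with $\gamma t\in T$ and $\gamma t\ne t$. This count has mean at most $0.08n$, and one element changes it by at most $2$. By the bounded differences inequality \cite{McD}, it exceeds $n/4$ with probability at most $\exp(-2(0.17n)^2/4q)$. There are fewer than $q^3$ maps $\gamma\ne1$, each with at most two fixed points. So any $n$ elements of a suitable $T$ will do.

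For a list $\mathbf i=(i_1,i_2,i_3,i_4)$ of distinct indices, define the cross-ratio
\[
\chi(\mathbf i):=\frac{(t_{i_2}-t_{i_1})(t_{i_4}-t_{i_3})}{(t_{i_3}-t_{i_1})(t_{i_4}-t_{i_2})}.
\]
Suppose that $\sigma$ moves exactly $s$ indices. Given $i_1,i_2,i_3$, let $\gamma$ send $t_{i_r}$ to $t_{\sigma(i_r)}$ for $r=1,2,3$. Then $\chi(\sigma\mathbf i)=\chi(\mathbf i)$ if and only if $\gamma t_{i_4}=t_{\sigma(i_4)}$. This fails for $s$ values of $i_4$ if $\gamma=1$, and for at least $n/2$ values otherwise. For a uniformly random $\mathbf i$, it follows that
\begin{equation}\label{eq:cross}
\Pr\bigl[\chi(\sigma\mathbf i)\ne\chi(\mathbf i)\bigr]\ge\frac{s}{2n}.
\end{equation}

Let $z_i:=(1,t_i,\ldots,t_i^{a-1})$. For each bundle, of height $\eta$ say, choose a uniformly random list $(\mathbf i,S)$ of $\eta+2$ distinct indices, where $S$ has length $\eta-2$. Take all $n$ translates of this list modulo $n$. For each translate, again written $(\mathbf i,S)$, form the factor
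\[
[S,i_1,i_2]\,[S,i_3,i_4]-\beta\,[S,i_1,i_3]\,[S,i_2,i_4],
\]
where $\beta$ is an integer whose residue is chosen uniformly from $\F_q\setminus\{\chi(\mathbf i)\}$. All these choices are independent.

Let $f$ be the product of all the factors. It uses one bracket for each column, and the translates make its degrees in $u_1,\ldots,u_n$ equal. At $z\sigma$ the brackets are Vandermonde determinants, and the factor above is a nonzero multiple of $\chi(\sigma\mathbf i)-\beta$. In particular, $f(z)\ne0$.

Fix $\sigma$ and a bundle, and let $X\le n$ count the translates with $\chi(\sigma\mathbf i)\ne\chi(\mathbf i)$. By \eqref{eq:cross}, $\mathbb EX\ge s/2$. The probability that no factor of this bundle vanishes at $z\sigma$ is at most
\[
\mathbb E\,e^{-X/q}\le1-\frac{\mathbb EX}{2q}\le1-\frac{s}{800n}.
\]
Hence $\Pr[f(z\sigma)\ne0]\le n^{-2s}$. At most $n^s$ permutations move exactly $s$ indices, and $\sum_{s\ge2}n^{-s}<1$. Some choice of $f$ therefore vanishes at every $z\sigma$ with $\sigma\ne1$.
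\end{proof}

\subsection{Tall columns}\label{sec:tall}

Regard $z\in(\F_2^a)^n$ as an $a\times n$ matrix. Let $M_\eta$ be the matroid on $\{1,\ldots,n\}$ represented by its first $\eta$ rows, and let $\rk_\eta$ be its rank function. Part (b) below is a form of the known rigidity of random binary codes; compare \cite{LPR}.

\begin{lemma}\label{lem:matrix}
There are constants $0<\theta<1/4$ and $K>0$, depending only on $\eps$, and a matrix $z\in(\F_2^a)^n$ such that the following hold whenever $K\log n<\eta\le a$.
\begin{enumerate}
\item[(a)] $\rk_\eta(Z)\ge\eta\min\{1,(1+\theta)|Z|/n\}$ for every $Z\subseteq\{1,\ldots,n\}$.
\item[(b)] $M_\eta$ has no automorphism other than the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta<\eps/4$ so small that, for large $n$, at most $2^{\eps n/16}$ subsets $Z$ have $|Z|>(1-2\theta)n$. Then take $K$ large in terms of $\eps$ and $\theta$. We may assume $a>K\log n$. We show that a uniformly random $z$ has both properties with probability tending to $1$.

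For (a), fix $\eta$ and a nonempty $Z$, and let $r$ be the largest integer below the stated bound. Then $r<\eta$ and $r\le(1+\theta)|Z|/(1+\eps)\le(1-\eps/4)|Z|$. If $\rk_\eta(Z)\le r$, some subspace of $\F_2^\eta$ of dimension $\eta-r$ annihilates the columns in $Z$. There are at most $4\cdot2^{r(\eta-r)}$ such subspaces, so this has probability at most
\[
4\cdot2^{-(\eta-r)(|Z|-r)}\le4\cdot2^{-(\eta-r)\eps|Z|/4}.
\]
If $|Z|\le(1-2\theta)n$, then $\eta-r\ge\theta\eta$ and the bound is at most $4n^{-3|Z|}$. Otherwise it is at most $4\cdot2^{-\eps n/8}$. In both cases, the sum over $Z$ and $\eta$ tends to $0$.

For (b), let $t:=\lfloor K\log n\rfloor$. With probability tending to $1$, the first $t$ rows $v_1,\ldots,v_t$ already distinguish all the columns. An automorphism $\sigma$ of $M_\eta$ preserves the span of the circuits over $\F_2$, which is the kernel of the first $\eta$ rows. It therefore preserves their span $L_\eta$.

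By (a), every nonzero vector of $L_\eta$ has more than $\theta n/2$ nonzero entries. If $\sigma$ moves at most $\theta n/2$ indices, this forces $v\sigma-v=0$ for all $v\in L_\eta$. The columns are distinct, so $\sigma=1$.

Now fix $\sigma$ moving more than $\theta n/2$ indices, so that $v\mapsto v\sigma-v$ has rank at least $\theta n/4$ on $\F_2^n$. Let $U_j$ be the span of the $v_i$ and $v_i\sigma$ with $i\le j$. We have $\dim U_j=\dim U_{j-1}+2$ unless one of $v_j$, $v_j\sigma$, $v_j\sigma-v_j$ lies in $U_{j-1}$. Given the earlier rows, this exception has probability at most $3\cdot2^{2t-\theta n/4}\le2^{-\theta n/8}$. Outside an event of probability at most $2^{t-\theta nt/32}$, there are fewer than $t/4$ exceptions, and then $\dim U_t\ge3t/2$.

In that case, choose $e:=\lceil t/2\rceil$ vectors of $U_t$ that are independent modulo the span $L_t$ of $v_1,\ldots,v_t$. If $\sigma$ preserves $L_\eta$, each of them is congruent modulo $L_t$ to a combination of rows $t+1,\ldots,\eta$, and the coefficient vectors are independent. There are at most $2^{(\eta-t)e}$ choices of coefficients, and each succeeds with probability at most $2^{(t-n)e}$. Altogether,
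\[
\Pr[\sigma\text{ preserves }L_\eta]\le2^{t-\theta nt/32}+2^{-\eps nt/4}\le n^{-2n}.
\]
The sum over $\sigma$ and $\eta$ tends to $0$.
\end{proof}

We use the \emph{matroid partition theorem} \cite{EF}: if matroids with rank functions $\rho_1,\ldots,\rho_m$ on one ground set satisfy $|Z|\le\sum_i\rho_i(Z)$ for every subset $Z$, then the ground set is a disjoint union of $m$ sets, the $i$th of which is independent in the $i$th matroid.

\begin{lemma}\label{lem:tall}
Let $\theta$ and $K$ be as in Lemma~\ref{lem:matrix}. Suppose that all column heights of $\delta$ lie in $(K\log n,a]$, that $n$ divides $|\delta|$, and that $|\delta|\ge(2+2/\theta)n(n\log_2n+1)$. Then $\delta$ is separating.
\end{lemma}

\begin{proof}
Group the columns greedily into at least $n\log_2n$ \emph{packets}, each of size at least $(1+2/\theta)n$. Deal the cells of $\delta$ cyclically to the indices $1,\ldots,n$, one packet after another. Each packet gives a vector $w\in\N^n$ whose entries differ by at most $1$, and these vectors sum to a constant vector. Let $z$ be the matrix of Lemma~\ref{lem:matrix}.

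Fix a packet, with heights $\eta_1,\ldots,\eta_m$ and vector $w$. Let $\mathcal G$ be the $\F_2$-span of the products of brackets of these sizes having multidegree $w$. We claim that for each $\sigma\ne1$ some $g\in\mathcal G$ has $g(z)=1$ and $g(z\sigma)=0$.

By Lemma~\ref{lem:matrix}(b), there is a basis $S_1$ of $M_{\eta_1}$ such that $\sigma S_1$ is not a basis. Let $w'$ be $w$ minus the indicator vector of $S_1$, and let $T:=\eta_2+\cdots+\eta_m\ge2n/\theta$. The entries of $w'$ are nonnegative, sum to $T$, and are at most $T/n+2\le(1+\theta)T/n$. Lemma~\ref{lem:matrix}(a) gives
\[
\sum_{i\in Z}w'_i\le T\min\{1,(1+\theta)|Z|/n\}\le\sum_{r=2}^m\rk_{\eta_r}(Z)
\]
for every $Z$. Replace each index $i$ by $w'_i$ parallel copies and apply the matroid partition theorem. We obtain sets $S_r$, independent in $M_{\eta_r}$ for $2\le r\le m$, that together use each $i$ exactly $w'_i$ times. Their sizes sum to $T$, so they are all bases. The product $g=[S_1]\cdots[S_m]$ proves the claim.

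The function $g\mapsto g(z\sigma)$ is affine on $\{g\in\mathcal G:g(z)=1\}$ and takes the value $0$. It therefore vanishes on at least half of this set. Choose a uniformly random element of this set for each packet, independently, and let $f$ be their product. Then $f(z)=1$, and $\Pr[f(z\sigma)\ne0]\le n^{-n}$ for each $\sigma\ne1$. Since $n!<n^n$, some $f$ vanishes at all these points. Lifting its coefficients to the integers gives the required element of $A^0_\delta$.
\end{proof}

Any $n$ integers contain a nonempty subcollection whose sum is divisible by $n$. Repeating this observation gives the following fact.
\begin{equation}\label{eq:zero-sum}
\parbox{0.82\textwidth}{Apart from fewer than $n$ columns, any collection of columns splits into sets of at most $n$ columns whose sizes are divisible by $n$.}
\end{equation}

\begin{proposition}\label{prop:sep}
There is a constant $C_1=C_1(\eps)$ with the following property. If all column heights of $\kappa$ lie in $[2,a]$ and $|\kappa|\ge C_1n^2(\log n)^2$, then some of the columns of $\kappa$ form a separating partition.
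\end{proposition}

\begin{proof}
Suppose that the columns of height at most $K\log n$ contain half of the cells. There are then at least $C_1n^2\log n/(2K)$ such columns. They contain at least $C_1n\log n/(4K)-K\log n$ disjoint bundles, so Lemma~\ref{lem:short} applies for large $C_1$.

Otherwise the taller columns contain half of the cells. By \eqref{eq:zero-sum}, discarding fewer than $n$ of these columns makes their total size divisible by $n$. This loses fewer than $n^2$ cells, so Lemma~\ref{lem:tall} applies for large $C_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}\label{sec:large-proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $K_1:=2^{10/\eps}$, and call row $i$ \emph{long} if $\lambda_i>K_1n$. For each long row $\eta\ge2$, take $\lfloor(\lambda_\eta-\lambda_{\eta+1})/2\rfloor$ columns of height $\eta$, and let $\kappa$ be the partition they form.

The columns of $\lambda$ of height at least $2$ contain $k+\lambda_2$ cells, and at most $K_1n$ of them end in a row that is not long. Hence $|\kappa|\ge(k-K_1n^2)/2-n^2$. For large $C_0$, Proposition~\ref{prop:sep} gives a separating $\delta$ made of columns of $\kappa$. The partition $\nu:=\lambda-\delta$ satisfies
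\[
\nu_i-\nu_j\ge\tfrac12(\lambda_i-\lambda_j)\quad(i<j),\qquad \nu_i=\lambda_i\quad\text{if row $i$ is not long}.
\]

Put $P(\nu):=\prod_{i\ge3}(1+\nu_i/n)$ and $P:=P(\lambda)$. Let $l$ be the number of long rows $i\ge3$. Then $P(\nu)\ge2^{-l}P$ and $2^l\le P^{\eps/10}$. We bound four groups of factors in \eqref{eq:weyl}; the remaining factors are at least $1$.
\begin{enumerate}
\item[(i)] Those with $3\le i<j\le a+2$ have product $D_a(\nu^*)\ge2^{-al}D_a(\lambda^*)$.
\item[(ii)] Those with $3\le i\le a$ and $j>a+2$ have product at least $P(\nu)^{n-a-2}$.
\item[(iii)] Those with $i\le2<j$ have product at least $(\nu_1\nu_2/n^2)^{n-2}P(\nu)^{-2}$, because $(1+(\nu_i-\nu_j)/n)(1+\nu_j/n)\ge\nu_i/n$.
\item[(iv)] The factor $1+\nu_1-\nu_2$ is at least $(1+\lambda_1-\lambda_2)/2\ge\lambda_1/(2\lambda_2)$.
\end{enumerate}
Since $n-a-4\ge0.4\eps n$ for large $n$, we obtain
\begin{equation}\label{eq:weyl-lower}
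D_n(\nu)\ge D_a(\lambda^*)\,P^{0.3\eps n}\Bigl(\frac{\lambda_1\lambda_2}{4n^2}\Bigr)^{n-2}\frac{\lambda_1}{2\lambda_2}.
\end{equation}

Let $R:=k/\lambda_2\ge1$ and $v:=k/n^2$. Then $|\lambda|\le2R\lambda_1$, so
\[
n!\binom{|\nu|+n-1}{n-1}\le n(2|\lambda|)^{n-1}\le n(4R\lambda_1)^{n-1}.
\]
Combine this with Lemma~\ref{lem:trace}, \eqref{eq:zero-weight} and \eqref{eq:weyl-lower}. The powers of $\lambda_1$ cancel, and
\[
m_{n,c}(\lambda)\ge D_a(\lambda^*)\,P^{0.3\eps n}\,\frac{(v/R)^{n-3}}{2n^3\,4^{n-2}(4R)^{n-1}}\ge D_a(\lambda^*)\,P^{0.3\eps n}\,\frac{v^{n-3}}{(200R^2)^n}.
\]

Adding $(a-1,\ldots,1,0)$ to a partition of $\lambda_2$ with at most $a$ parts gives $a$ distinct nonnegative integers with sum at most $k+\binom a2$. Therefore
\[
\parts_a(\lambda_2)\le\frac{(2k)^a}{(a!)^2}\le(2e^2)^a\,(n/a)^{2a}\,v^a\le40^nv^a,
\]
where we used $(n/a)^a\le e^{n/e}$. Also $\lambda_2\ge k/a\ge n$, so $1+\lambda_i/n\ge1+\lambda_i/\lambda_2\ge2^{\lambda_i/\lambda_2}$ for $i\ge3$. Thus $P\ge2^{R-1}$. These estimates give
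\[
\frac{m_{n,c}(\lambda)}{B(\lambda)}\ge\frac{P^{0.3\eps n}v^{0.4\eps n}}{(8000R^2)^n}\ge(Pv)^{\eps n/5}\Bigl(\frac{2^{\eps(R-1)/10}}{8000R^2}\,v^{\eps/5}\Bigr)^n.
\]
The fraction in the last parentheses has a positive lower bound depending only on $\eps$, and $v\ge C_0$. For large $C_0$, the expression in these parentheses is at least $1$.
\end{proof}

\section{Generalized Foulkes differences}\label{sec:main}

Theorems~\ref{thm:small} and~\ref{thm:large} cover all depths when $c$ is large compared with $b(\log b)^3$. For larger $b$ we multiply highest weight vectors of smaller degree. Subsection~\ref{sec:taylor} provides a way to count such products. Subsections~\ref{sec:main-proof} and~\ref{sec:cor-proof} prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\subsection{Taylor exponents}\label{sec:taylor}

Let $U$ be a finite-dimensional space of complex polynomials in $N$ variables. Fix a monomial order and a point of $\C^N$. Let $\Gamma(U)\subseteq\N^N$ be the set of exponents of the least monomials in the Taylor expansions of the nonzero elements of $U$ at this point. Then $|\Gamma(U)|=\dim U$. If $UU'$ denotes the span of the products, then $\Gamma(UU')\supseteq\Gamma(U)+\Gamma(U')$. The next fact is familiar from the theory of generalized Wronskians.

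\begin{lemma}\label{lem:down}
At a generic point, $\Gamma(U)$ is a lower set: if $\alpha\in\Gamma(U)$ and $0\le\beta\le\alpha$ coordinatewise, then $\beta\in\Gamma(U)$.
\end{lemma}

\begin{proof}
Let $\mathbf f$ be a row vector whose entries form a basis of $U$. At a generic point, $\alpha\notin\Gamma(U)$ exactly when $\partial^\alpha\mathbf f$ is a combination of earlier derivatives $\partial^\beta\mathbf f$ with rational functions as coefficients. Differentiating such a relation shows that $\alpha+e_i\notin\Gamma(U)$ for every $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_0$ be a constant for which Theorem~\ref{thm:large} holds both for $\eps$ and for the value $1$. Put $n_0:=\lceil K_2a\log2a\rceil$, with $K_2=K_2(\eps)$ so large that
\begin{equation}\label{eq:n0}
n_0\ge C_0\qquad\text{and}\qquad n\ge100a(1+\log10n)\quad\text{for all }n\ge n_0.
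\end{equation}
We have $n_0(\log n_0)^3=O_\eps(a(\log2a)^4)$. By choosing $C\ge C_0$ large, we may therefore assume that $c/(n_0(\log n_0)^3)$ exceeds any prescribed constant depending on $\eps$.

Let $n_1:=\min\{b,4n_0\}$, so that $n_1\ge\max\{(1+\eps)a,C_0\}$. Let $\lambda\vdash ad$ have at most $a$ parts and depth $k$. We must show that $m_{a,d}(\lambda)\le m_{b,c}(\lambda)$.

If $k<C_0n_1^2(\log n_1)^2$, then Theorem~\ref{thm:small} applies with $n=n_1$, because $n_1-a\ge\eps n_1/2$. The claim follows from \eqref{eq:mono}.

If $k\ge C_0n_1^2(\log n_1)^2$ and $k+\lambda_2\le n_1c$, then $(n_1c-k,\lambda_2,\lambda_3,\ldots)$ is a partition. Theorem~\ref{thm:large} gives $m_{n_1,c}(\lambda)\ge B(\lambda)$, and the claim follows from Lemma~\ref{lem:upper} and \eqref{eq:mono}.

It remains to treat $k+\lambda_2>n_1c$. Since $k+\lambda_2\le bc$, we then have $n_1=4n_0$. Thus the columns of height at least $2$ contain more than $4n_0c$ cells, and in particular $\lambda_2>c$.

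\emph{Step 1: blocks.} A \emph{block} is a partition $\pi\vdash nc$ with $n_0\le n\le4n_0$, with at most $a$ parts, and with depth at least $n_0c/2$. Let $U_\pi$ be the space of highest weight vectors of weight $\pi$ in $\Sym^n(\Sym^cV)$, and put $r(\pi):=1+\#\{j\ge3:\pi_j\ge c\}$. Theorem~\ref{thm:large} with $\eps=1$ gives
\begin{equation}\label{eq:block}
\dim U_\pi\ge B(\pi)\Bigl(\frac{c}{10n}\Bigr)^{nr(\pi)/5}\ge B(\pi)\,c^{20a\,r(\pi)}.
\end{equation}
The second inequality follows from \eqref{eq:n0}, since $\log c\le(1+\log10n)\log(c/10n)$ for $c\ge30n$.

\emph{Step 2: cutting $\lambda$ into blocks.} Set aside the first $c$ columns of $\lambda$, and treat the others as follows.
\begin{enumerate}
\item[(i)] Remove as many groups of $c$ columns of height $1$ as possible.
\item[(ii)] For each $\eta\ge2$, remove as many groups of $\lceil n_0/\eta\rceil c$ columns of height $\eta$ as possible. We call these groups \emph{rectangles}.
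\item[(iii)] Apply \eqref{eq:zero-sum}, with $c$ in place of $n$, to the remaining columns of height at least $2$. Each resulting set has size at most $ac$. Merge these sets greedily into groups of size between $n_0c$ and $(n_0+a)c$, for as long as possible.
\end{enumerate}
The groups from (ii) and (iii) are blocks of size at most $(n_0+a)c$. The columns left over, including the first $c$, have total size divisible by $c$ and less than $(2a+1+n_0)c\le2n_0c$. So at least one block has been formed. Add all the leftover columns to one block, obtaining a block $\pi^0$. If $\pi^1,\ldots,\pi^t$ are the other blocks, then
\[
\lambda=\pi^0+\pi^1+\cdots+\pi^t+(t'c)
\]
for some $t'\ge0$. Products of highest weight vectors are highest weight vectors, and $y_0$ has weight $(c)$. Hence
\begin{equation}\label{eq:product}
m_{b,c}(\lambda)\ge\dim\bigl(U_{\pi^0}U_{\pi^1}\cdots U_{\pi^t}\bigr).
\end{equation}

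Let $l\ge2$ be the number of rows with $\lambda_j>c$. The block $\pi^0$ contains the first $c$ columns, so $r(\pi^0)\ge l-1$ and $\lambda-\pi^0$ has at most $l$ parts. We use the inequalities $D_a(\mu+\mu')\le D_a(\mu)D_a(\mu')$, $D_a(\mu)\le\prod_j(1+\mu_j)^a$ and $\parts_a(\lambda_2)\le(1+\lambda_2)^a$. Together with Lemma~\ref{lem:upper}, they give
\begin{equation}\label{eq:goal}
m_{a,d}(\lambda)\le B(\lambda)\le B(\pi^0)\prod_{j=2}^l(1+\lambda_j)^a.
\end{equation}

\emph{Step 3: cubes of exponents.} Regard $\Sym(\Sym^cV)$ as the ring of polynomial functions on $\Sym^c(V^*)$, and evaluate at $u_1^c+\cdots+u_{4n_0}^c$ with $u_i\in V^*$. This is a ring homomorphism. It is injective in each degree $n\le4n_0$, because the component of degree $c$ in each of $u_1,\ldots,u_n$ recovers the full polarization.

We may thus view each $U_{\pi^i}$ as a space of polynomials of degree less than $c^2$ in $4n_0a\le c^2$ variables. Take a point that is generic for all of them, and put $\Gamma_i:=\Gamma(U_{\pi^i})$. By \eqref{eq:product},
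\[
m_{b,c}(\lambda)\ge|\Gamma_0+\Gamma_1+\cdots+\Gamma_t|.
\]

Suppose that $\pi^i$, with $i\ge1$, is a rectangle of height $\eta$. Then $|\Gamma_i|\ge c^{20a(\eta-1)}$ by \eqref{eq:block}. At most $c^{4s}$ of the possible exponent vectors have at most $s$ nonzero entries. So some element of $\Gamma_i$ has a support $J_i$ with $|J_i|\ge4a(\eta-1)$. By Lemma~\ref{lem:down}, $\Gamma_i$ contains the cube $\{0,1\}^{J_i}$.

For each variable $\xi$, let $t_\xi$ be the number of these sets $J_i$ that contain $\xi$. Every $\Gamma_i$ contains $0$, so $\Gamma_1+\cdots+\Gamma_t$ contains the box $\prod_\xi\{0,1,\ldots,t_\xi\}$. Translates of $\Gamma_0$ by distinct vectors with all entries divisible by $c^2$ are disjoint. With \eqref{eq:block}, this gives
\begin{equation}\label{eq:box}
m_{b,c}(\lambda)\ge B(\pi^0)\,c^{20a(l-1)}\prod_\xi\bigl(1+\lfloor t_\xi/c^2\rfloor\bigr).
\end{equation}

\emph{Step 4: the comparison.} Call row $j\ge2$ \emph{huge} if $\lambda_j\ge c^{20}$. For a row that is not huge, the factor $(1+\lambda_j)^a$ in \eqref{eq:goal} is at most $c^{20a}$. All such factors are covered by the term $c^{20a(l-1)}$ in \eqref{eq:box}.

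Let row $j$ be huge, and let $T_j$ be the number of rectangles of height at least $j$ among $\pi^1,\ldots,\pi^t$. Of the $\lambda_j$ columns of height at least $j$, at most $c+an_0c\le c^3$ lie outside these rectangles. Each rectangle has at most $c^2$ columns, so $T_j\ge\lambda_j/(2c^2)$.

The corresponding sets $J_i$ have total size at least $4a(j-1)T_j$. Variables lying in fewer than $T_j/(2c^2)$ of them contribute at most $T_j/2$ to this total, and any other variable contributes at most $T_j$. Hence at least $4a(j-1)$ variables satisfy $t_\xi\ge\lambda_j/(4c^4)$.

Taking the huge rows in the order $j=2,3,\ldots$, we can therefore assign $4a$ such variables to each of them, with no variable used twice. The variables assigned to row $j$ contribute at least
\[
\Bigl(\frac{\lambda_j}{4c^6}\Bigr)^{4a}\ge(1+\lambda_j)^a
\]
to \eqref{eq:box}. So the right side of \eqref{eq:box} is at least the right side of \eqref{eq:goal}, as required.
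\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}\label{sec:cor-proof}

Part (b) is the only place where we use the theorem of OpenAI \cite{OA2}, which states that $h_b[h_c]-h_c[h_b]$ is Schur positive for $c\ge2$ and $b\ge c(c-1)$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Each quadruple has a unique expression $(a,b,c,d)=(gr,g'r,gr',g'r')$ with $\gcd(g,g')=1$, $g\le g'$, $r\le r'$ and $gg'rr'\le X$. A pair $(g,g')$ with $gg'\le\sqrt X$ admits $\gg(X/gg')\log X$ pairs $(r,r')$. Summing over these coprime pairs shows that there are $\gg X(\log X)^3$ quadruples.

Apply Theorem~\ref{thm:main} with $\eps=1$, and let $L:=\max\{2,C\}(\log2X)^4$. A quadruple that the theorem does not cover has $g'\le Lg$ or $r'\le Lr$. There are $O(Y\log L)$ pairs $r\le r'\le Lr$ with $rr'\le Y$. Summing over the other pair, we find $O(X(\log X)^2\log L)$ such quadruples in each case. This proves (a).

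(b) Let $C\ge5$ be as in Theorem~\ref{thm:main}, and put $C':=C^2$ and $Q:=Ca(\log2a)^4\ge1$. If $c\ge Q$, then Theorem~\ref{thm:main} applies directly. Otherwise the hypothesis $\max\{b,c\}\ge Q^2$ gives $b\ge Q^2>c^2$. In the decomposition
\[
h_b[h_c]-h_a[h_d]=\bigl(h_b[h_c]-h_c[h_b]\bigr)+\bigl(h_c[h_b]-h_a[h_d]\bigr),
\]
the first term is Schur positive by \cite{OA2}. The second is Schur positive by Theorem~\ref{thm:main} with $b$ and $c$ exchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Abdesselam and J. Chipalkatti, Brill--Gordan loci, transvectants and an analogue of the Foulkes conjecture, \emph{Adv. Math.} 208 (2007), 491--520.

\bibitem{Bri} M. Brion, Stable properties of plethysm: on two conjectures of Foulkes, \emph{Manuscripta Math.} 80 (1993), 347--371.

\bibitem{BIP} P. B\"urgisser, C. Ikenmeyer and G. Panova, No occurrence obstructions in geometric complexity theory, \emph{J. Amer. Math. Soc.} 32 (2019), 163--193.

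\bibitem{CIM} M.-W. Cheung, C. Ikenmeyer and S. Mkrtchyan, Symmetrizing tableaux and the 5th case of the Foulkes conjecture, \emph{J. Symbolic Comput.} 80 (2017), 833--843.

\bibitem{DQWZ} L. Dai, D. Qiu, W. Wang and M. Zhang, The Schur positivity of Lucas binomial differences, arXiv:2610.35465.

\bibitem{EF} J. Edmonds and D. R. Fulkerson, Transversals and matroid partition, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 147--153.

\bibitem{Fou} H. O. Foulkes, Concomitants of the quintic and sextic up to degree four in the coefficients of the ground form, \emph{J. London Math. Soc.} 25 (1950), 205--209.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem{GGS} M. Gangl, \'A. Guti\'errez and M. Szwej, On the generalised Foulkes conjecture for $\mathrm{SL}_2(\C)$ under divisibility conditions, arXiv:2507.06220.

\bibitem{Ike} C. Ikenmeyer, On McKay's propagation theorem for the Foulkes conjecture, arXiv:1509.04957.

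\bibitem{KM} T. Kahle and M. Micha{\l}ek, Plethysm and lattice point counting, \emph{Found. Comput. Math.} 16 (2016), 1241--1261.

\bibitem{LPR} H. Lefmann, K. T. Phelps and V. R\"odl, Rigid linear binary codes, \emph{J. Combin. Theory Ser. A} 63 (1993), 110--128.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{McK} T. McKay, On plethysm conjectures of Stanley and Foulkes, \emph{J. Algebra} 319 (2008), 2050--2071.

\bibitem{OA1} OpenAI, Foulkes' conjecture for the sixth symmetric power, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{OA2} OpenAI, Quadratic stabilization of the canonical Foulkes--Howe map, preprint, 2026, \url{https://github.com/openai/math}.

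\bibitem{RSWY} C. Raicu, S. V Sam, J. Weyman and F. Yang, Powers of binary forms and derived Hermite reciprocity, arXiv:2602.15175.

\bibitem{Ves} R. Vessenes, Generalized Foulkes' conjecture and tableaux construction, \emph{J. Algebra} 277 (2004), 579--614.

\bibitem{Zan} F. Zanello, On Bergeron's positivity problem for $q$-binomial coefficients, \emph{Electron. J. Combin.} 25 (2018), Paper 2.17.

\end{thebibliography}

\end{document}
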